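\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times,amsmath,amssymb,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\mub}{\bar\mu}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Exact thermal drift and diffusion of a dark soliton,\\ and the range of its stochastic longevity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat analytically the effect of thermal noise on a dark soliton in the homogeneous stochastic Gross-Pitaevskii equation. Labelling the soliton velocity by its Zakharov-Shabat eigenvalue, we find the equilibrium density, drift and diffusion of this eigenvalue exactly, at every temperature and damping rate, with all background fluctuations included. For weak damping, the method of averaging then gives the mean decay time to all orders in $\eps=k_BT/\mu n\xi$. The first correction to the noise-free decay time is elementary, and is positive at all subsonic velocities. This accounts for the lower bound that Wright and Bradley inferred from simulations. We also find where the bound ends: as $\eps\to0$ it holds for initial velocities above $0.321\sqrt\eps$ times the speed of sound, and fails below.
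\end{abstract}

\section{Introduction}
Dark solitons have been made in atomic Bose-Einstein condensates for more than two decades~\cite{Burger99,Denschlag00}, and can now be followed for long enough to observe their oscillations~\cite{Becker08} and their Brownian motion~\cite{Aycock17}. A dark soliton that loses energy becomes faster and shallower, until it merges with the background. Its lifetime is therefore a sensitive probe of dissipation in a superfluid, and of the noise that comes with it.

The damping side of this problem is well developed~\cite{Fedichev99,Gangardt10,Cockburn10}. For a homogeneous gas coupled to a reservoir with dimensionless damping rate $\gamma$, Wright and Bradley~\cite{Wright11} found that without noise the velocity $\nu$, in units of the speed of sound, and the time taken to go from $\nu_i$ to $\nu_f$ obey
\begin{equation}\label{WB}
\frac{d\nu}{dt}=A_0(\nu)\equiv\frac{2\gamma}{3}\nu(1-\nu^2),\qquad
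T_d=\frac{3}{4\gamma}\ln\left(\frac{\nu_f^2}{1-\nu_f^2}\,\frac{1-\nu_i^2}{\nu_i^2}\right).
\end{equation}
Their simulations of the stochastic Gross-Pitaevskii equation (SGPE), all with $\nu_i=0.3$, showed slower decay. They inferred that $T_d$ bounds the mean decay time from below, and left the analytical treatment of the noise open.

Later work has addressed parts of this question. Cockburn \emph{et al}~\cite{Cockburn11} obtained lifetime distributions in a trap numerically, and compared them with a noise-free theory. Hurst \emph{et al}~\cite{Hurst17} solved a Fokker-Planck equation for a slow soliton in a bath of impurities, treating it as a particle of constant negative mass. The leading velocity jitter caused by additive noise is known from fibre optics~\cite{Kivshar94}. A recent SGPE study of planar solitons~\cite{Krause24} works in the regime where noise can be dropped. These approaches do not determine the thermal shift of the mean decay time. The reason is that the thermal phonons passing through the soliton change its mean acceleration at the same order in temperature as the direct kicks from the reservoir.

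Here we retain the phonons exactly. We label the soliton by an eigenvalue of the Zakharov-Shabat operator~\cite{ZS73}, which only the reservoir can change. The task is then to find the statistics of a random Dirac operator whose potential is a thermal Gross-Pitaevskii field. Concentration estimates are available for its spectrum~\cite{Blower13}, and the classical thermodynamic Bethe ansatz describes the thermal state through an integral equation~\cite{DelVecchio20}. Explicit densities of states are known for the Toda and Ablowitz-Ladik lattices~\cite{Spohn20,Grava23}. We need eigenfunction statistics as well, and obtain them from an explicit solution of a Fokker-Planck equation in three variables, Eq.~\eqref{P}. To our knowledge this solution is new, as are the transport coefficients \eqref{pDv}, \eqref{A} and the lifetime correction \eqref{main} that follow from it.

The rest of this section specifies the model and the approximations. Sec.~\ref{DD} derives the drift and diffusion of the soliton. Sec.~\ref{SD} uses them to find the mean velocity, the mean and variance of the decay time, and the range in which $T_d$ is a lower bound.

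\subsection{Stochastic Gross-Pitaevskii formalism}
We use the simple growth SGPE~\cite{Stoof99,Gardiner03} in one dimension, with the projector set to the identity as in the analytical part of Ref.~\cite{Wright11}. Length is measured in units of $\xi=\hbar/\sqrt{m\mu}$, time in units of $\hbar/\mu$, and the field in units of $\sqrt n=\sqrt{\mu/g}$. Then
\begin{gather}
du=(i+\gamma)\left[\tfrac12u_{xx}+(\mub-|u|^2)u\right]dt+dw,\label{sgpe}\\
\langle dw^*(x,t)\,dw(x',t)\rangle=2\gamma\eps\,\delta(x-x')\,dt,\qquad \eps=\frac{k_BT}{\mu\,n\xi}.
\end{gather}
The scaled chemical potential is $\mub=1$. We keep the symbol where we need to differentiate with respect to it. The rescaling of the field puts a factor $1/n\xi$ into $\eps$, so a gas with many atoms per healing length has $\eps\ll1$ even at $k_BT\sim\mu$.

The generator of \eqref{sgpe} has the form $\mathcal{H}+\gamma\mathcal{S}$, where $\mathcal H$ generates Gross-Pitaevskii evolution and $\mathcal S$ contains the damping and noise. Each part preserves the Gibbs weight
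\begin{equation}\label{gibbs}
\exp\left\{-\frac1\eps\int dx\left[\tfrac12|u_x|^2+V(u)\right]\right\},\qquad V(u)=\tfrac12(\mub-|u|^2)^2.
\end{equation}
By the transfer operator method~\cite{Scalapino72}, a sample of \eqref{gibbs} on the line is a stationary diffusion with $x$ in the role of time,
\begin{equation}\label{spatial}
du=\eps\nabla\ln\Psi(u)\,dx+\sqrt\eps\,dB(x).
\end{equation}
Here $u$ is viewed as a point of the plane and $B$ is planar Brownian motion. The function $\Psi>0$ is the normalized, radially symmetric ground state of the quartic oscillator
\begin{equation}\label{osc}
-\tfrac12\eps^2\nabla^2\Psi+V\Psi=e_0\Psi .
\end{equation}
The probability density of $u(x)$ is $\Psi^2$.

\subsection{Weak damping regime}\label{regime}
The equilibrium results of Secs.~\ref{vel}--\ref{coef} are exact in $\gamma$ and $\eps$. To follow one soliton through its decay, in Sec.~\ref{SD}, we take
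\begin{equation}\label{cond}
\gamma\to0,\qquad \eps\ll(1-\nu_f^2)^{3/2}.
\end{equation}
The first limit is treated by the method of averaging~\cite{Khasminskii68,Kuksin08}, the stochastic counterpart of the adiabatic approximation behind \eqref{WB}. This step is an asymptotic derivation. Its assumption is stated in Sec.~\ref{FP}, and we do not prove error bounds for it. The second condition makes thermally created solitons slower than $\nu_f$ exponentially rare. The system can then be very long and still contain only the soliton under study in that velocity range.

\section{Dissipative dynamics}\label{DD}
\subsection{Soliton velocity}\label{vel}
The Zakharov-Shabat operator is self-adjoint, and its eigenvectors can be written as $(\phi,\phi^*)$. Equation \eqref{sgpe} with $\gamma=0$ is the compatibility condition for
\begin{equation}\label{lax}
\phi_x=i\lambda\phi-iu\phi^*,\qquad \phi_t=-\lambda\phi_x+\tfrac12u_x\phi^*+\tfrac i2(\mub-|u|^2)\phi,
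\end{equation}
so Gross-Pitaevskii evolution conserves every eigenvalue $\lambda$~\cite{ZS73}. We put $2\phi^2=\rho e^{i\theta}$ and introduce the rotated field $q=ue^{-i\theta}=a+ib$. The first equation becomes
\begin{equation}\label{prufer}
\theta_x=2(\lambda-a),\qquad \rho_x=2b\rho .
\end{equation}
Eigenfunctions are normalized by $\int\rho\,dx=1$. A dark soliton on a uniform background is the solution with constant $\theta$ and
\begin{equation}\label{sol}
q=\lambda-i\kappa\tanh\kappa x,\qquad \rho=\frac{\kappa}{2\cosh^2\kappa x},\qquad \kappa=\sqrt{\mub-\lambda^2}.
\end{equation}
Its velocity is $\nu=\lambda$. We therefore take $\lambda$ as the velocity variable at finite temperature too. Unlike the depth of the density notch, it does not change when a phonon passes.

The weight $\rho$ locates the soliton. The second of Eqs.~\eqref{lax} gives $\rho_t=-\lambda\rho_x+\rho\re(u_xe^{-i\theta})$, and \eqref{prufer} gives $\rho\re(u_xe^{-i\theta})=[\rho(a-\lambda)]_x$. Under Gross-Pitaevskii evolution the centroid thus moves as
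\begin{equation}\label{centroid}
\frac{d}{dt}\int x\rho\,dx=\int\rho\,(2\lambda-a)\,dx .
\end{equation}

Now perturb the field by $\delta u=(h_1+ih_2)e^{i\theta}$, and let $\vartheta$ be the change in $\theta$. To second order, \eqref{prufer} gives
\begin{equation}\label{vartheta}
(\rho\vartheta)_x=2\rho\left(\delta\lambda-h_1-h_2\vartheta+\tfrac12a\vartheta^2\right),
\end{equation}
and integration over $x$ yields
\begin{equation}\label{dlam}
\delta\lambda=\int\rho h_1\,dx+\int\rho\left(h_2\vartheta-\tfrac12a\vartheta^2\right)dx+\dots
\end{equation}
Each quadrature of $dw$ has strength $\gamma\eps$. The eigenvalue therefore acquires variance at the rate $\gamma\eps\int\rho^2dx$.

Let $p(\lambda)$ be the equilibrium number of eigenvalues per unit length and per unit $\lambda$. Let $\langle\cdot\rangle_\lambda$ be the equilibrium average conditioned on an eigenvalue at $\lambda$. The quantities we need are the drift, the diffusion coefficient and the mean propagation speed,
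\begin{equation}\label{defs}
A(\lambda)=\gamma\langle\mathcal S\lambda\rangle_\lambda,\qquad
D(\lambda)=\frac{\gamma\eps}{2}\Big\langle\int\rho^2dx\Big\rangle_\lambda,\qquad
v(\lambda)=\Big\langle\int\rho\,(2\lambda-a)\,dx\Big\rangle_\lambda .
\end{equation}

\subsection{Thermal background}\label{back}
We follow the phase method for one-dimensional random operators~\cite{Frisch60,Halperin65,LGP}. Fix any real $\lambda$, integrate \eqref{prufer} from a distant left boundary $x=-L$ through a thermal field, and define
\begin{equation}
z(x)=\rho(x)\Big/\int_{-L}^x\rho\,dx',\qquad\text{so that}\qquad z_x=z(2b-z).
\end{equation}
Since \eqref{spatial} is rotationally invariant, $(q,z)$ is a Markov process. The motion of $q$ is that of \eqref{spatial} plus the rotation $-2i(\lambda-a)q\,dx$. Set
\begin{equation}
\alpha=\lambda-a,\qquad \beta=b-z/2,\qquad \tilde q=q-iz .
\end{equation}
In the coordinates $(a,\beta,z)$ the stationary Fokker-Planck equation reads
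\begin{gather}
\tfrac12\eps\nabla^2P-\eps\nabla\cdot\left[P\,\nabla\ln\Psi(q)\right]-\dv(\mathbf fP)=0,\label{FPx}\\
\mathbf f=\big(\alpha(2\beta+z),\,-2\alpha a-\beta z,\,2\beta z\big).\nonumber
\end{gather}
Here $\nabla=(\partial_a,\partial_\beta)$, while $\dv$ and the gradient $\partial$ used below act on all three coordinates. We now show that, for $z>0$, a solution is
\begin{equation}\label{P}
P=\frac{\Psi(q)\,\Psi(\tilde q)\,e^{-W/\eps}}{Z(\lambda)},\qquad
W=z\left(\alpha^2+\beta^2+\frac{z^2}{12}+\lambda^2-\mub\right).
\end{equation}
This form is suggested by the fact that $q\to\tilde q$ is a B\"acklund transformation. Exponentials of the generating functions of such maps also appear as kernels of Baxter operators~\cite{Pasquier92,Kuznetsov98}.

The field $\mathbf f$ rotates $q$, so $\mathbf f\cdot\partial\Psi(q)=0$. It moves $\tilde q$ by a rotation plus the vector $(2\alpha z,-2\beta z)=-\nabla W$, so $\mathbf f\cdot\partial\Psi(\tilde q)=-\nabla W\cdot\nabla\Psi(\tilde q)$. When \eqref{P} is inserted in \eqref{FPx}, all first derivatives of $\Psi$ therefore cancel. The second derivatives are removed with \eqref{osc}. What remains is $P$ times
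\begin{equation}\label{remainder}
\frac1\eps\left[V(\tilde q)-V(q)+\tfrac12|\nabla W|^2+\mathbf f\cdot\partial W\right]-\left[\tfrac12\nabla^2W+\dv\mathbf f\right].
\end{equation}
The second bracket vanishes because $\nabla^2W=4z$ and $\dv\mathbf f=-2z$. For the first, using $\lambda=a+\alpha$, we have
\begin{align*}
V(\tilde q)-V(q)&=-2\beta z\,(a^2+\beta^2+z^2/4-\mub),\\
\tfrac12|\nabla W|^2&=2z^2(\alpha^2+\beta^2),\\
\mathbf f\cdot\partial W&=2\beta z\,(a^2+\beta^2+z^2/4-\mub)-2z^2(\alpha^2+\beta^2).
\end{align*}
These sum to zero, which verifies \eqref{P}.

The $z^3$ term makes $P$ normalizable. The process cannot reach $z=0$ or $z=\infty$, because $1/z$ obeys the linear equation $(1/z)_x=1-2b/z$. The noise acts directly on $q$ and reaches $z$ through $\partial_\beta(2\beta z)\neq0$, and a suitable path of $q$ steers $z$ to any positive value. The diffusion is thus hypoelliptic and irreducible, and $P$ is its unique limiting density as $L\to\infty$. We write $\E$ for averages over $P$. As $P$ is even in $\beta$, the growth rate of $|\phi|$ is $\E b=\E z/2>0$. Eigenfunctions are therefore exponentially localized, and bulk averages do not depend on the boundary conditions.

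The normalization reduces to a single integral. Since $|q|=|u|$, the angular average of $\int P\,dz$ must be $\Psi(q)^2$. Evaluating this at $q=0$ gives
\begin{equation}\label{Z}
Z(\lambda)=\int_0^\infty dz\,\frac{\Psi(z)}{\Psi(0)}\exp\left\{-\frac1\eps\left[\frac{z^3}{3}+(2\lambda^2-\mub)z\right]\right\}.
\end{equation}
Differentiating the condition $\int P=1$ gives two moments,
\begin{equation}\label{moments}
\E z=\eps\,\partial_{\mub}\ln Z,\qquad \E[z(2\lambda-a)]=-\tfrac12\eps\,\partial_\lambda\ln Z .
\end{equation}
The dependence of $\Psi$ on $\mub$ drops out of the first because $\E\,\partial_{\mub}\ln\Psi(q)=\int\Psi\,\partial_{\mub}\Psi\,d^2q=0$. The same holds for $\tilde q$, since $\beta\to-\beta$ exchanges $|q|$ and $|\tilde q|$.

\subsection{Drift and diffusion}\label{coef}
Consider the interval $[-L,L]$ with independent, uniformly distributed boundary values of $\theta$. Let $\theta_-$ and $\theta_+$ be the angles at $x=0$ found by integrating from the left and from the right. Let $1/z_\mp$ be the integrals of $\rho/\rho(0)$ over the two halves. An eigenvalue occurs when $\theta_-=\theta_+$ modulo $2\pi$, and its normalized weight is then $\rho(0)=(1/z_-+1/z_+)^{-1}$. Linearizing \eqref{prufer} gives $\partial_\lambda\theta_\mp=\pm2/z_\mp$. Hence
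\begin{equation}\label{rice}
\sum_j\rho_j(0)\,\delta(\lambda-\lambda_j)=2\,\delta(\theta_--\theta_+),
\end{equation}
where the delta function on the right is $2\pi$-periodic.

Given $u(0)$, the two halves are independent. They are exchanged by the symmetry $x\to-x$, $u\to u^*$, $\theta\to-\theta$. For $L\to\infty$ the joint density of $(u(0),\theta_-,z_-)$ is $P(q,z_-)/2\pi$. Averaging \eqref{rice} and integrating over the common angle therefore gives the weight
\begin{equation}\label{weight}
\frac1\pi\,\frac{P(q,z_-)\,P(q^*,z_+)}{\Psi(q)^2}\,d^2q\,dz_-\,dz_+ .
\end{equation}
The exponent in \eqref{P} can be written as $W(q,z)=\int_{b-z}^{b}(r^2+\alpha^2+\lambda^2-\mub)\,dr$. It is thus additive:
\[
W(q,z_-)+W(q^*,z_+)=W(q+iz_+,\,z_-+z_+).
\]
The density in \eqref{weight} collapses to $P(q+iz_+,z_-+z_+)/\pi Z$. Put $z=z_-+z_+$ and $s=z_+/z$, so that $dz_-dz_+=z\,dz\,ds$ and $\rho(0)=zs(1-s)$. For any local observable $O$, translation invariance then gives
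\begin{equation}\label{palm}
p(\lambda)\Big\langle\int\rho\,O(q,\rho)\,dx\Big\rangle_\lambda
=\frac{1}{\pi Z}\,\E\left[z\int_0^1ds\;O\big(q-izs,\;zs(1-s)\big)\right].
\end{equation}
Choosing $O=1$, $O=\rho$ and $O=2\lambda-a$ in turn, we obtain
\begin{equation}\label{pDv}
p(\lambda)=\frac{\eps}{\pi}\frac{\partial_{\mub}Z}{Z^2},\qquad
D(\lambda)=\frac{\gamma\eps}{12}\frac{\E z^2}{\E z},\qquad
v(\lambda)=-\frac{\partial_\lambda Z}{2\,\partial_{\mub}Z}.
\end{equation}

The drift follows from stationarity. For any smooth $f$ of compact support, the equilibrium mean of $\sum_jf(\lambda_j)$ per unit length is constant in time. It\^o's formula then gives $\int p\,(Af'+Df'')\,d\lambda=0$, so $pA-(pD)'$ is a constant.\footnote{The average defining $A$ is understood in this weak sense, in which the opposite level repulsions of nearly degenerate pairs cancel.} The map $u\to u^*$, $\theta\to\pi-\theta$ reverses $\lambda$ and preserves both \eqref{gibbs} and $\mathcal S$. So $p$ and $D$ are even, $A$ is odd, and the constant is zero:
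\begin{equation}\label{A}
A(\lambda)=\frac{1}{p}\frac{d(pD)}{d\lambda}.
\end{equation}
Equations \eqref{P}, \eqref{Z}, \eqref{pDv} and \eqref{A} give the transport coefficients at any temperature and damping, as integrals of the single function $\Psi$.

\subsection{Low temperature}\label{low}
For $|\lambda|<1$ and $\eps\ll\kappa^3$ the integrals can be done by Laplace's method. The ground state concentrates at $|q|=1$, where
\begin{equation}
\Psi(q)\simeq\Psi(1)\,e^{-(|q|-1)^2/\eps},\qquad \Psi(1)^{-2}\simeq\pi\sqrt{2\pi\eps}.
\end{equation}
The unique minimum of $W$ is $-4\kappa^3/3$, at $\alpha=\beta=0$ and $z=2\kappa$. At this point $|q|=|\tilde q|=1$, so all three factors in \eqref{P} peak together. Put $\zeta=z/2-\kappa$, $X=\kappa\zeta-\lambda\alpha$ and $Y=\lambda\zeta+\kappa\alpha$. Then $|q|-1\simeq X+\kappa\beta$ and $|\tilde q|-1\simeq X-\kappa\beta$, and to leading order
\begin{equation}\label{gauss}
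P\propto\exp\left\{-\frac2\eps\left[(1+\kappa)X^2+\kappa Y^2+\kappa(1+\kappa)\beta^2\right]\right\}.
\end{equation}
We integrate, and restore $\mub$ with the scaling $Z(\lambda,\eps,\mub)=\mub^{1/2}Z(\lambda\mub^{-1/2},\eps\mub^{-3/2},1)$. This gives
\begin{equation}\label{Zlow}
Z=\frac{\eps\,e^{4\kappa^3/3\eps}}{2\kappa(\sqrt{\mub}+\kappa)}\,[1+O(\eps)].
\end{equation}
The Laplace expansion is smooth in $\lambda$ and $\mub$, and may be differentiated. From \eqref{moments} and \eqref{gauss}, at $\mub=1$,
\begin{equation}
\E z=2\kappa-\eps\,\frac{1+\kappa}{2\kappa^2}+O(\eps^2),\qquad
\var z=\eps\left(\frac1\kappa-\frac{\kappa}{1+\kappa}\right)+O(\eps^2).
\end{equation}
Substitution in \eqref{pDv} yields
\begin{align}
p&=\frac{4\kappa^2(1+\kappa)}{\pi\eps}\,e^{-4\kappa^3/3\eps}\,[1+O(\eps)],\label{plow}\\
D&=\frac{\gamma\eps}{6}\left[\kappa-\frac\eps4\left(\frac1\kappa+\frac1{1+\kappa}\right)+O(\eps^2)\right],\label{Dlow}\\
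v&=\lambda\left[1+\frac{\eps}{4\kappa(1+\kappa)}+O(\eps^2)\right].\label{vlow}
\end{align}
The exponent in $p$ is the soliton energy divided by the temperature. Its logarithmic derivative is
\[
\frac{p'}{p}=\frac{4\kappa\lambda}{\eps}-\frac\lambda\kappa\left(\frac2\kappa+\frac1{1+\kappa}\right)+O(\eps).
\]
Because of the $1/\eps$ term, the $\eps^2$ part of $D$ enters the drift at first order. Equation \eqref{A} gives
\begin{equation}\label{Alow}
A=A_0+A_1+O(\gamma\eps^2),\qquad A_0=\frac{2\gamma}{3}\lambda\kappa^2,\qquad
A_1=-\gamma\eps\lambda\left(\frac13+\frac1{2\kappa}\right).
\end{equation}
The leading term reproduces \eqref{WB}. The thermal term opposes it at every subsonic velocity. No assumption on $\gamma$ has been made so far.

\subsection{A direct check of the drift}
The term $A_1$ can also be found from \eqref{dlam}, without using \eqref{A}. This checks the calculation and separates two physical contributions.

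The first is the It\^o term, for which the bare soliton \eqref{sol} suffices. With $s(x)=\int_{-\infty}^x\rho\,dx'$ we have $\rho=2\kappa s(1-s)$, and \eqref{vartheta} gives, for one noise increment,
\[
\langle\vartheta^2\rangle=\frac{4\gamma\eps\,dt}{\rho^2}\left[(1-s)^2\int_{-\infty}^x\rho^2dx'+s^2\int_x^\infty\rho^2dx'\right]=\frac{4\gamma\eps\,dt}{3\kappa}.
\]
As $h_2$ is independent of $\vartheta$, the resulting drift is $-2\gamma\eps\lambda/3\kappa$.

The second is the damping term acting on the fluctuating field. Call its contribution $\gamma G$. Two integrations by parts, using $(\rho e^{-i\theta})_x=2i\rho(u^*-\lambda e^{-i\theta})$, give
\[
G=\int\rho\left[\im(u^*u_x)+(2\lambda-a)|u|^2+(1-2\lambda^2)a\right]dx .
\]
We insert an eigenvalue in a thermal background by double commutation~\cite{Teschl98}. This replaces $q$ by $q-izs$, with $s_x=\rho=zs(1-s)$, as in \eqref{palm}. The background current has zero mean at given $(q,z)$, because the drift in \eqref{spatial} is radial. The $s$ integral and the stationarity relations $\E(az^2)_x=\E(z^2)_x=0$ then give
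\[
\langle G\rangle_\lambda=\E_*\left[(\lambda+\alpha)(|q|^2-z^2/3)+(1-2\lambda^2)(\lambda-\alpha)\right],\qquad \E_*[\,\cdot\,]\equiv\E[z\,\cdot\,]/\E z .
\]
Since $e_0\simeq\eps\sqrt{\mub}$, the Hellmann-Feynman theorem gives $\E|q|^2\simeq1-\eps/2$. To first order in $\eps$, Sec.~\ref{low} then provides
\begin{gather*}
\E_*|q|^2=1-\frac{\eps\kappa}{2(1+\kappa)},\qquad
\E_*z^2=4\kappa^2+\eps\left(\frac1\kappa-2-\frac{3\kappa}{1+\kappa}\right),\\
\E_*\alpha=\frac{\eps\lambda}{4\kappa(1+\kappa)},\qquad
\cov(\alpha,|q|^2)=-\frac{\eps\lambda}{2(1+\kappa)},\qquad
\cov(\alpha,z^2)=\frac{2\eps\lambda\kappa}{1+\kappa}.
\end{gather*}
Hence $\langle G\rangle_\lambda=\frac23\lambda\kappa^2+\eps\lambda\left(\frac1{6\kappa}-\frac13\right)$. Adding the It\^o term recovers \eqref{Alow}.

\section{Stochastic decay}\label{SD}
\subsection{Fokker-Planck equation}\label{FP}
We now work in the regime \eqref{cond}. The expectation $f$ of a function of $\lambda(t)$, regarded as a functional of the initial field, obeys $\partial_tf=(\mathcal H+\gamma\mathcal S)f$. Expand $f=f_0+\gamma f_1+\dots$ on the slow time scale $\tau=\gamma t$. The first two orders are
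\[
\mathcal Hf_0=0,\qquad \partial_\tau f_0=\mathcal Sf_0+\mathcal Hf_1 .
\]
The first is satisfied by $f_0=f_0(\lambda,\tau)$. Averaging the second along the Gross-Pitaevskii motion removes $f_1$.

The averaging assumption is that, for quantities localized at the soliton, this time average equals $\langle\cdot\rangle_\lambda$. Its physical basis is that the soliton is subsonic and reflectionless. Every Bogoliubov wave passes it once, at a relative speed of at least $1-|\lambda|$, so the soliton continually meets fresh thermal background. The frequencies of these waves in the soliton frame form a continuum, and their local correlations decay on a time scale that stays finite as $\gamma\to0$. By contrast, $\lambda$ changes on the time scale $1/\gamma$.

The averaged equation is the backward equation of the diffusion
\begin{equation}\label{sde}
d\lambda=A(\lambda)\,dt+\sqrt{2D(\lambda)}\,dB(t),
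\end{equation}
with the coefficients \eqref{pDv} and \eqref{A}, and $B$ a real Wiener process. Equivalently, the velocity distribution $Q$ obeys $\partial_tQ=\partial_\lambda[pD\,\partial_\lambda(Q/p)]$.

Let $T_s$ be the first time at which $|\lambda|=\nu_f$, starting from $\lambda=\nu_i\ge0$. Its mean $\bar T$ is even in the starting point, vanishes at $\nu_f$, and satisfies $A\bar T'+D\bar T''=-1$. By \eqref{A},
\begin{equation}\label{mfpt}
\bar T=\int_{\nu_i}^{\nu_f}\frac{d\lambda}{p(\lambda)D(\lambda)}\int_0^\lambda p(\lambda')\,d\lambda' .
\end{equation}
With \eqref{pDv}, this is the weak damping decay time to all orders in $\eps$.

\subsection{Grey solitons}
Fix $0<\nu_i<\nu_f<1$, and write $D_0=\gamma\eps\kappa/6$. Let $\nu(t)$ solve \eqref{WB}. To first order in $\eps$, the variance $S$ of $\lambda$ and the shift $M=\langle\lambda\rangle-\nu$ obey
\begin{equation}\label{lag}
\dot S=2A_0'S+2D_0,\qquad \dot M=A_0'M+A_1-2\gamma\nu S,
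\end{equation}
where we used $A_0''=-4\gamma\nu$. Both start from zero, and both source terms for $M$ are negative. Thus $M<0$ for $t>0$: the mean velocity lags the noise-free velocity throughout the decay. This is the trend reported in Ref.~\cite{Wright11}.

For the decay time, we iterate $A\bar T'+D\bar T''=-1$ about $\bar T'=-1/A_0$:
\begin{equation}\label{iter}
-\bar T'=\frac1{A_0}-\frac{A_1}{A_0^2}+\frac{D_0A_0'}{A_0^3}+O(\eps^2/\gamma).
\end{equation}
In units of $3\eps/(8\gamma\nu^3\kappa^5)$, the drift correction is $(3+2\kappa)\nu^2$ and the diffusive correction is $1-3\nu^2$. The negative part of the latter is cancelled exactly, and we reach our main result for the lifetime,
\begin{equation}\label{main}
\bar T=T_d+\frac{3\eps}{8\gamma}\int_{\nu_i}^{\nu_f}\frac{1+2\nu^2\sqrt{1-\nu^2}}{\nu^3(1-\nu^2)^{5/2}}\,d\nu+O(\eps^2/\gamma).
\end{equation}
The integrand is positive. For every choice of $0<\nu_i<\nu_f<1$, the time $T_d$ is therefore a strict lower bound at sufficiently small $\eps$.

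The integral is elementary. Define
\begin{equation}
J(\nu)=\frac1{3\kappa^3}+\frac2\kappa-\frac{\kappa}{2\nu^2}-\frac52\artanh\kappa,\qquad\text{so that}\qquad J'(\nu)=\frac{1}{\nu^3\kappa^5}.
\end{equation}
The variance $\Sigma$ of $T_s$ obeys $A\Sigma'+D\Sigma''=-2D\bar T'^2$, and so equals $\int2D_0A_0^{-3}d\nu$ at leading order. To first order in $\eps$,
\begin{equation}\label{closed}
\bar T-T_d=\frac{3\eps}{8\gamma}\left[J+\frac1{\kappa^2}+\ln\frac{\nu^2}{\kappa^2}\right]_{\nu_i}^{\nu_f},\qquad
\var T_s=\frac{9\eps}{8\gamma^2}\Big[J\Big]_{\nu_i}^{\nu_f}.
\end{equation}
For the values $\nu_i=0.3$ and $\nu_f=0.9$ used in Ref.~\cite{Wright11}, these give $\bar T\simeq(1+3.0\,\eps)T_d$, with standard deviation $1.44\sqrt\eps\,T_d$. If $k_BT=0.6\mu$ and $n\xi=50$, the mean is lengthened by $3.6\%$ and the spread is $16\%$.

\subsection{Nearly black solitons}
The expansion \eqref{main} breaks down when $\nu_i\sim\sqrt\eps$, so we return to \eqref{mfpt}. Define the smooth odd function $\eta(\lambda)\simeq\sqrt2\,\lambda$ by $\eta^2=\frac43(1-\kappa^3)$, and put $y=\eta/\sqrt\eps$. By \eqref{plow}, $p\,d\lambda\propto C(\eta)e^{y^2}d\eta$, where $C$ is even, positive and smooth, uniformly in $\eps$.

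In the inner integral of \eqref{mfpt}, split $C$ into $C(0)$ and $C-C(0)$. The first part gives Dawson's function $F(y)=e^{-y^2}\int_0^ye^{r^2}dr$. The second vanishes quadratically at $\eta=0$ and can be integrated by parts. Using $A_0=2\eta\eta'D_0/\eps$, we find
\begin{equation}\label{uniform}
\bar T-T_d=\int_{\nu_i}^{\nu_f}\frac{d\lambda}{A_0(\lambda)}\left\{\frac{C(0)}{C(\eta)}\big[2yF(y)-1\big]+O(\eps)\right\},
\end{equation}
with the error uniform on $[0,\nu_f]$.

For large $y$ we have $2yF-1\simeq1/2y^2=\eps/2\eta^2$. This exceeds the error term as long as $\eta$ is below a small constant. Above that constant, \eqref{iter} applies. The integrand is therefore positive for all $y$ beyond some fixed value. For $y_i=\nu_i\sqrt{2/\eps}$ of order one, the limit $\eps\to0$ of \eqref{uniform} is
\begin{equation}\label{cross}
\bar T-T_d\to\frac{3}{2\gamma}\Lambda(y_i),\qquad
\Lambda(y)=\int_y^\infty\left[2F(r)-\frac1r\right]dr=\ln2y+\frac{\gamma_E}{2}-2\int_0^yF(r)\,dr .
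\end{equation}
Here $\gamma_E$ is Euler's constant, and the last form follows from $F(y)=\frac12\int_0^\infty e^{-k^2/4}\sin ky\,dk$. This is the scaling form familiar from passage times out of an unstable state~\cite{Haake81}.

Now $\Lambda'=F'/y$, and $F$ has a single maximum, at $y=0.924$. So $\Lambda$ rises from $-\infty$ to a positive maximum and then falls to zero from above. It has exactly one zero. The series $2\int_0^yF\,dr=y^2-y^4/3+4y^6/45-\dots$ places it at $y=0.454$. The integrand of \eqref{uniform} is strictly negative for $y<0.9$ at small $\eps$, so the sign change is unique before the limit as well. Hence, for small $\eps$,
\begin{equation}\label{threshold}
\bar T>T_d\quad\text{if and only if}\quad\nu_i>\nu_*,\qquad \nu_*\simeq0.321\sqrt{\frac{k_BT}{\mu n\xi}} .
\end{equation}
Below $\nu_*$ the noise shortens the mean lifetime, by pushing the soliton off the unstable point $\lambda=0$. For the black soliton $T_d$ is infinite, while \eqref{cross} gives $\bar T\simeq(3/4\gamma)\{\ln[8\nu_f^2/\eps(1-\nu_f^2)]+\gamma_E\}$.

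\subsection{Measurement and preparation}
A correction of order $\eps$ depends on how the velocity is measured and how the soliton is made. We consider one natural alternative for each.

First, suppose the soliton is labelled by its mean propagation speed $v$ in place of $\lambda$. Changing variables in \eqref{sde} with \eqref{vlow} leaves $A_0$ and $D_0$ unchanged, and replaces $A_1$ by
\begin{equation}
A_1^{(v)}=-\gamma\eps v\,\frac{2+3\kappa}{3(1+\kappa)},\qquad\kappa=\sqrt{1-v^2}.
\end{equation}
This is again negative, so by \eqref{lag} the mean propagation speed also lags at all speeds. By \eqref{iter}, the numerator in \eqref{main} becomes $-2+4\kappa+5\kappa^2-6\kappa^3$. This polynomial is concave on $0.4\le\kappa\le1$ and positive at both ends. The lower bound for grey solitons therefore persists for final speeds up to $0.916$, which includes the value used in Ref.~\cite{Wright11}. The polynomial is negative for speeds above $0.92$, and with this definition the bound is reversed on intervals lying in that range.

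Second, the simulations of Refs.~\cite{Wright11,Cockburn11} imprint the soliton on a thermal sample. Suppose the profile \eqref{sol}, written as $\nu_i+ib$, multiplies a thermal field $(1+r)e^{i\Phi}$. The local disturbance leaves in a time independent of $\gamma$, so only the distribution of $\lambda(0)$ matters. With $\theta=\Phi+\vartheta$, Eqs.~\eqref{vartheta} and \eqref{dlam} hold with $h_1=\nu_ir+\Phi_x/2$ and $h_2=br$. To first order $\langle r^2\rangle=\eps/4$, and $\langle|u|^2\rangle=1-\eps/2$ then gives $\langle r\rangle=-3\eps/8$.

The part of $\vartheta$ due to $\Phi$ is uncorrelated with $r$. The part due to $r$ is $\nu_i\chi$, where $(\rho\chi)_x=2\rho(\bar r-r)$ and $\bar r=\int\rho r\,dx$. Eliminating $r$, integrating by parts, and using $b_x<0$, we get
\[
\int\rho\,b\,r\chi\,dx=\int\rho\left[\bar r\,b\chi+\tfrac14(b_x-2b^2)\chi^2\right]dx\le\tfrac12\bar r^2 .
\]
The $\vartheta^2$ term in \eqref{dlam} is negative, and $\langle\bar r^2\rangle\le\langle r^2\rangle$. To first order in $\eps$ it follows that
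\begin{equation}
\langle\lambda(0)\rangle\le\nu_i\,(1-\eps/4).
\end{equation}
Imprinted solitons thus start out slower than intended on average, as was seen numerically in a trap~\cite{Cockburn11}. The time $T_d$ is a decreasing function of $\nu_i$, and is convex for $\nu_i\le1/\sqrt3$. For grey solitons in this range, which contains $\nu_i=0.3$, both the shift and the spread of $\lambda(0)$ add to the excess in \eqref{main}.

\section{Conclusions}
We have found the equilibrium drift and diffusion of a dark soliton in the homogeneous SGPE, with no ansatz for the field. The key step is the explicit density \eqref{P}, which reduces the required spectral averages to integrals of a quartic oscillator ground state at any temperature.

At weak damping, and within the method of averaging, these coefficients determine the statistics of the decay. For a grey soliton the noise lowers the mean velocity and lengthens the mean lifetime, by the amount \eqref{main}. The lower bound proposed by Wright and Bradley thus has an analytical basis. It also has a definite limit, since it fails for solitons slower than $\nu_*\simeq0.321\sqrt\eps$.

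We have not included a finite energy cutoff, number-conserving reservoir collisions, or corrections to the lifetime at finite $\gamma$. Nor have we modelled a velocity read from the minimum of a noisy density profile, which carries its own bias. A point-by-point comparison with the simulations of Ref.~\cite{Wright11} would need the cutoff, the finite damping and this bias. Tracking the eigenvalue of \eqref{lax} along simulated trajectories would test \eqref{Alow} and \eqref{closed} directly.

\end{document}
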